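\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\erfc}{erfc}
\newcommand{\eps}{\varepsilon}
\newcommand{\rin}{{\rm in}}
\newcommand{\rout}{{\rm out}}
\newcommand{\OO}{{\rm O}}
\newcommand{\oo}{{\rm o}}

\title{\textbf{A short proof of the hard wall expansion for radially symmetric 2D Coulomb gases}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Allard, Forrester, Lahiry and Shen expanded the free energy of a radially symmetric Coulomb gas at $\beta=2$, confined to a disk by a hard wall, up to and including the constant term. We give a short self-contained proof of all their cases. The sum over the logarithms of the monomial norms is turned into an integral before any norm is expanded, at the cost of a third cumulant. One Laplace estimate, uniform in the degree, then covers the bulk and both sides of the wall. No $N$-dependent cut-offs are needed, and the soft wall expansion is not used. For an annular droplet the remainder improves from $\oo(1)$ to $\OO(N^{-1/2})$.
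\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Confined plasmas and their free energy}
The two-dimensional one-component plasma in a disk was solved at $\beta=2$ by Alastuey and Jancovici \cite{AJ}. Its free energy contains a surface tension term of order $\sqrt N$, and a term of order $\log N$ which Jancovici, Manificat and Pisani \cite{JMP} related to the Euler characteristic. A prediction for the constant term in a general potential, without a wall, is due to Zabrodin and Wiegmann \cite{ZW}. For radial potentials the expansion to this order was proved by Byun, Kang and Seo \cite{BKS}; see \cite{ACC} for disconnected droplets.

A wall that cuts through the droplet collects a macroscopic charge, and the expansion changes. This was studied through gap probabilities by Forrester \cite{F92} for the Ginibre ensemble, and by Charlier \cite{Ch} for Mittag-Leffler potentials. In both cases the asymptotics of the incomplete gamma function are available. General radial potentials were treated by Allard, Forrester, Lahiry and Shen \cite{AFLS}, whose theorems are the subject of this paper. Since then Shen and Forrester \cite{SF} have added a second wall and linear statistics. Noda \cite{No} has added annular holes and jump singularities for a disk droplet.

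The proof in \cite{AFLS} starts from a sum of $N$ logarithms of one-dimensional integrals. The index is divided into four ranges by $N$-dependent cut-offs, with a fifth range for a disk, and the summand is expanded separately in each. This leads to nine partial sums, whose dependence on the cut-offs and on a fractional part cancels at the end. The bulk terms and the contribution of the origin are taken from \cite{BKS}.

We reverse the order of summation and expansion. In the coordinate $s=2\log r$ the exact summand is the cumulant generating function of a log-concave measure. Its third derivative is therefore small, and the Euler--Maclaurin formula can be applied to it once, over the whole range. What remains is to integrate a single expansion (Proposition~\ref{P1}) whose error is integrable. Apart from calculus, we quote only the classical formulas listed in the Appendix.

Several ingredients are borrowed. Logarithmic coordinates and the Legendre transform are standard tools for monomial norms in toric geometry \cite{SZ,RS}, and the former also underlie the map to the cylinder in \cite{SF}. Comparison with a truncated Gaussian, when a critical point meets an endpoint, is classical \cite{Bl}. It is used in \cite{AFLS}, where Proposition~3.1 gives a uniform formula on the outer side of the wall. The use of the Barnes $G$-function for the lowest degrees follows \cite{BKS}.

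\subsection{The model}
Let $Q(z)=q(|z|)$, let $\mathbb D$ be the unit disk, and write $\Delta Q=q''+q'/r$. The partition function is
\[
Z_N^{\rm h}=\frac1{N!}\int_{\mathbb D^N}\prod_{j<k}|z_j-z_k|^2\prod_{j=1}^N e^{-NQ(z_j)}\,d^2z_j .
\]
Expanding the two Vandermonde determinants and integrating over the angles gives
\begin{equation}\label{sum}
\log\frac{Z_N^{\rm h}}{(2\pi)^N}=\sum_{j=0}^{N-1}\log u_j,\qquad u_j=\int_0^1r^{2j+1}e^{-Nq(r)}\,dr .
\end{equation}
We assume that $q$ is $C^5$ with $\Delta Q\ge0$ on $0<r\le1$; the degree of smoothness is left implicit in \cite{AFLS}. We put
\[
\eta=1-\tfrac12q'(1)
\]
and suppose $\eta\ge0$. Let $r_0\le|z|\le r_1$ be the droplet in the absence of the wall. Then $\eta=0$ corresponds to $r_1=1$, and $\eta=1$ to $r_0=1$. The three settings of \cite{AFLS} are as follows.
\begin{itemize}
\item[(A)] \emph{In/Out annulus.} There is $0<r_0<1$ with $q'(r_0)=0$ and $\Delta Q>0$ on $[r_0,1]$.
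\item[(D)] \emph{In/Out disk.} Here $r_0=0$, $q$ is $C^5$ on $[0,1]$, $q'(0)=0$, and $\Delta Q>0$ on $[0,1]$.
\item[(O)] \emph{Out annulus.} Either $\eta=1$ (so $r_0=1$) and $\Delta Q(1)>0$, or $\eta>1$.
\end{itemize}
In (A) and (D) one has $0\le\eta<1$. Nothing is required of $q$ beyond the wall.

\section{Main results}
With $\Phi(x)=\log(\frac12\erfc x)$, the universal constants of \cite{AFLS} are
\begin{align*}
\alpha^\rin&=\frac13\int_{-\infty}^0(x^2-2)\Phi'\,dx, &
\alpha^\rout&=\int_0^\infty\Big(\frac{x(2x^2-3)+(x^2-2)\Phi'}3-\frac1{x+1}\Big)dx,\\
\beta^\rin&=-\frac16\int_{-\infty}^0(x^2+1)\Phi'\,dx, &
\beta^\rout&=-\frac16\int_0^\infty\big(x(2x^2+3)+(x^2+1)\Phi'\big)\,dx,\\
\gamma^\rin&=-\frac1{\sqrt2}\int_{-\infty}^0\Phi\,dx, &
\gamma^\rout&=-\frac1{\sqrt2}\int_0^\infty\log\big(\sqrt\pi\,xe^{x^2}\erfc x\big)\,dx .
\end{align*}
As observed there, they satisfy
\begin{equation}\label{ab}
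\alpha^\rin+2\beta^\rin=\log2,\qquad \alpha^\rout+2\beta^\rout=\tfrac12\log\pi .
\end{equation}
Indeed, the combined integrands are the derivatives of $-\Phi$ and of $-(x^2+\Phi+\log(1+x))$ respectively.

Write $D(r)=\partial_r\Delta Q(r)/\Delta Q(r)$, and introduce the functionals
\begin{align*}
I(r)&=\frac12\int_r^1u\,\Delta Q(u)\big(q(u)-uq'(u)\log u\big)\,du,\qquad
E(r)=\frac12\int_r^1u\,\Delta Q(u)\log\frac{\Delta Q(u)}4\,du,\\
F(r)&=\frac1{12}\log\frac{r^2\Delta Q(r)}{\Delta Q(1)}-\frac{D(1)-rD(r)}{16}+\frac1{24}\int_r^1D(u)^2u\,du,\\
F_{\mathbb D}&=\frac1{12}\log\frac4{\Delta Q(1)}-\frac{D(1)}{16}+\frac1{24}\int_0^1D(u)^2u\,du .
\end{align*}
Thus $I(r_0)$, $E(r_0)$, $F(r_0)$ are the quantities $I_{\mathbb S\cap\mathbb D}[\mu_Q]$, $E_{\mathbb S\cap\mathbb D}[\mu_Q]$, $F_{\mathbb S\cap\mathbb D}[Q]$ of \cite{AFLS}. We collect the terms of the expansions into a bulk part and two wall parts,
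\begin{align*}
\mathcal B&=-N^2I(r_0)-\frac N2E(r_0)+\frac{N(1-\eta)}2\log\frac\pi{2N},\\
\mathcal W^\rin&=-\gamma^\rin\sqrt{N\Delta Q(1)}-\alpha^\rin+\beta^\rin D(1)+\tfrac12\log2,\\
\mathcal W^\rout&=-N^2\eta q(1)-\eta N\log N-N\eta\big(\log(2\eta)-1\big)-\gamma^\rout\sqrt{N\Delta Q(1)}-\tfrac14\log N\\
&\qquad-\alpha^\rout+\beta^\rout D(1)+\frac{\Delta Q(1)}{4\eta}-\frac12\log\eta+\frac14\log\frac{\pi\Delta Q(1)}2 .
\end{align*}
The last formula is for $0<\eta\le1$. For $\eta=0$ we set $\mathcal W^\rout=0$. The following three statements are Theorems 2.1, 2.3 and 2.5 of \cite{AFLS}, with a sharper remainder in the first and third.

\subsection{In/Out annulus: $0<r_0<1\le r_1$}
\begin{theorem}\label{TA}
In setting {\rm(A)}, as $N\to\infty$,
\[
\log\frac{Z_N^{\rm h}}{(2\pi)^N}=\mathcal B+F(r_0)+\mathcal W^\rin+\mathcal W^\rout+\OO(N^{-1/2}).
\]
\end{theorem}
For $0<\eta<1$ the right-hand side, ordered by size, reads
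\begin{align*}
&-N^2\big[I(r_0)+\eta q(1)\big]-\frac{1+\eta}2N\log N
-N\Big[\frac{E(r_0)}2-\frac{1-\eta}2\log\frac\pi2+\eta\big(\log(2\eta)-1\big)\Big]\\
&-(\gamma^\rin+\gamma^\rout)\sqrt{N\Delta Q(1)}-\frac14\log N+F(r_0)-(\alpha^\rin+\alpha^\rout)+(\beta^\rin+\beta^\rout)D(1)\\
&+\frac{\Delta Q(1)}{4\eta}-\frac12\log\eta+\frac14\log\big(2\pi\Delta Q(1)\big)+\OO(N^{-1/2}).
\end{align*}

\subsection{In/Out disk: $0=r_0<1\le r_1$}
\begin{theorem}\label{TD}
In setting {\rm(D)}, as $N\to\infty$,
\[
\log\frac{Z_N^{\rm h}}{(2\pi)^N}=\mathcal B+F_{\mathbb D}-\frac1{12}\log N+\zeta'(-1)+\mathcal W^\rin+\mathcal W^\rout+\oo(1).
\]
\end{theorem}

\subsection{Out annulus: $1\le r_0$}
\begin{theorem}\label{TO}
Consider setting {\rm(O)}. If $\eta=1$, then $\log\big(Z_N^{\rm h}/(2\pi)^N\big)=\mathcal W^\rout+\OO(N^{-1/2})$. If $\eta>1$, then
\begin{align*}
\log\frac{Z_N^{\rm h}}{(2\pi)^N}={}&-N^2q(1)-N\log N+N\big(1-\log2+(\eta-1)\log(\eta-1)-\eta\log\eta\big)\\
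&+\frac12\log\frac{\eta-1}\eta+\frac{\Delta Q(1)}{4\eta(1-\eta)}+\OO(N^{-1}).
\end{align*}
\end{theorem}

\begin{example}
The family $q(r)=r^2-2a\log r$ considered in \cite{AFLS} has $\eta=a$ and $r_0=\sqrt a$. It falls under (D) for $a=0$, under (A) for $0<a<1$, and under (O) for $a\ge1$. Here $D=0$, so in setting (A) one has $E(r_0)=0$ and $F(r_0)=\frac1{12}\log a$.
\end{example}

\subsection{Discussion}
The proof explains two features noticed in \cite[\S2.4]{AFLS}. The first is the term $-\frac14\log N$, present exactly when $0<\eta\le1$. It is the endpoint correction of the trapezoidal rule. At the top degree the integrand of $u_j$ has width of order $N^{-1}$, while at the degree where its peak reaches the wall the width is of order $N^{-1/2}$. The correction is half the logarithm of the ratio of these widths.

The second feature is that, by \eqref{ab}, the constants $\beta^{\rin}$ and $\beta^{\rout}$ occur multiplied by $2+D(1)$. This factor is proportional to the cubic Taylor coefficient of the potential at the wall in the logarithmic coordinate, divided by the quadratic one. The constants themselves are integrals of the third moment of a truncated Gaussian; see \eqref{bg}.

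\section{A uniform expansion of the summands}
\subsection{Logarithmic coordinates}
For $s\le0$ put $r=e^{s/2}$ and $W(s)=q(r)$. Then $W'=\frac12rq'$ and $W''=\frac14r^2\Delta Q$, so $W$ is convex. Moreover
\begin{equation}\label{L}
\log u_j=L(j+1),\qquad L(\nu):=\log\Big(\frac12\int_{-\infty}^0e^{\nu s-NW(s)}\,ds\Big),
\end{equation}
and we treat $\nu$ as a real variable.

Until further notice $0\le\eta\le1$. Let $J=\{s\le0:e^{s/2}\ge r_0\}$, and on $J$ let $\phi=\log W''$. There are constants $\delta,C>0$ such that, for $\sigma\in J$ and $s\le0$ with $|s-\sigma|\le\delta$,
\begin{equation}\label{reg}
W''(s)\ge W''(\sigma)/C,\qquad |W^{(k)}(s)|\le CW''(\sigma)\quad(2\le k\le5).
\end{equation}
For $r_0>0$ this follows from compactness. For the disk, $W'\asymp W''\asymp e^s$, while $W^{(k)}$ is a linear combination of the functions $r^iq^{(i)}(r)$ with $1\le i\le k$, each of which is $\OO(e^s)$.

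Set $\nu_0=NW'(0)=N(1-\eta)$. The exponent in \eqref{L} is largest at the point $\sigma=\sigma(\nu)\in J$ given by $NW'(\sigma)=\min(\nu,\nu_0)$. In particular $\sigma=0$ for $\nu\ge\nu_0$. Define
\[
\eps=\sqrt{\frac2{NW''(\sigma)}},\qquad h=\sqrt{\frac2{N\Delta Q(1)}},\qquad x=h(\nu-\nu_0),\qquad \kappa=2\phi'(0)=2+D(1),
\]
so that $\eps=2h$ when $\sigma=0$. We work with $N$ large and $n\le\nu\le N$, where $n$ and an error scale $\theta$ are chosen as follows.
\begin{itemize}
\item If $r_0>0$, take $n=0$ and $\theta=N^{-1/2}$. Here $\eps\asymp N^{-1/2}$. The integral in \eqref{L} converges for $\nu$ near $0$, since $W$ grows at least linearly as $s\to-\infty$.
\item If $r_0=0$, take any sufficiently large integer $n\le\nu_0/2$, and $\theta=n^{-1/2}$. Here $\eps\asymp\nu^{-1/2}$, since $W''\asymp W'$.
\end{itemize}
In both cases $\eps$ may be assumed small, and
\begin{equation}\label{theta}
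cN^{-1/2}\le\eps\le C\theta,\qquad \int_n^N\eps^3\,d\nu=\OO(\theta).
\end{equation}
Throughout, $c,C$ and the constants in $\OO(\cdot)$ and $\asymp$ depend only on $q$, unless stated otherwise.

\subsection{The truncated Gaussian}
For real $\xi$ write $\xi_+=\max(\xi,0)$ and $\xi_-=\min(\xi,0)$. The weight $e^{-t^2-2\xi_+t}$ on $t\ge\xi_-$ has mass
\[
M(\xi)=\tfrac{\sqrt\pi}2e^{\xi_+^2}\erfc\xi\asymp(1+\xi_+)^{-1}.
\]
Let $m_k(\xi)$ be its normalised moments. These are bounded, and $m_k=\OO(\xi^{-k})$ as $\xi\to+\infty$. For $\xi\le0$ the functions
\begin{equation}\label{decay}
\Phi,\quad\Phi',\quad m_3,\quad m_3',\quad m_4-\tfrac34,\quad m_6-\tfrac{15}8\qquad\text{are all }\OO(e^{-\xi^2/2}).
\end{equation}
Integration by parts gives $m_3(\xi)=-\frac12\big((\xi^2+1)\Phi'(\xi)+\xi_+(2\xi^2+3)\big)$. Put
\[
\Psi(x)=\Phi(x)\quad(x\le0),\qquad \Psi(x)=\log\big(\sqrt\pi\,xe^{x^2}\erfc x\big)\quad(x>0).
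\]
With $\mathbb R^\rin=(-\infty,0)$ and $\mathbb R^\rout=(0,\infty)$, the definitions of the constants become
\begin{equation}\label{bg}
\int_{\mathbb R^{\rin/\rout}}\Psi\,dx=-\sqrt2\,\gamma^{\rin/\rout},\qquad
\int_{\mathbb R^{\rin/\rout}}m_3\,dx=3\beta^{\rin/\rout}.
\end{equation}

\subsection{The expansion}
\begin{proposition}\label{P1}
Uniformly for $n\le\nu\le N$ we have $L'(\nu)=\sigma+\OO(\eps)$, $L'''(\nu)=\OO(\eps^3)$ and
\begin{equation}\label{main}
L(\nu)=\Lambda(\nu)+\Psi(x)+\frac{h\kappa}3m_3(x)+\OO\Big(\eps^3+\frac1{N(1+|x|)^2}\Big),
\end{equation}
where
\[
\Lambda(\nu)=\begin{cases}
\displaystyle\nu\sigma-NW(\sigma)+\frac12\log\frac\pi{2NW''(\sigma)}+\frac1{NW''(\sigma)}\Big(\frac{\phi'(\sigma)^2}{12}-\frac{\phi''(\sigma)}8\Big),&\nu\le\nu_0,\\[3mm]
-Nq(1)-\log\big(2(\nu-\nu_0)\big),&\nu>\nu_0 .
\end{cases}
\]
\end{proposition}

\begin{proof}
Let $\xi=\sigma/\eps$ for $\nu\le\nu_0$, and $\xi=x$ for $\nu>\nu_0$. The substitution $s=\sigma-\eps t$ gives
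\begin{equation}\label{sub}
e^{L(\nu)}=\frac\eps2\,e^{\nu\sigma-NW(\sigma)}\int_{\xi_-}^\infty e^{-2\xi_+t-U(t)}\,dt,
\end{equation}
where $U(t)=N\big(W(\sigma-\eps t)-W(\sigma)+\eps tW'(\sigma)\big)$.

\emph{Step 1: a pointwise estimate.} The function $U$ is convex with $U(0)=U'(0)=0$. By \eqref{reg}, $U''\ge2/C$ where $|t|\le1$. Hence $e^{-U(t)}\le Ce^{-c|t|}$ on the whole range of integration. Let $a_k=W^{(k)}(\sigma)/W''(\sigma)$, which is bounded by \eqref{reg}. We claim that on this same range
\begin{equation}\label{pt}
e^{-U(t)}=e^{-t^2}\Big(1+\frac{\eps a_3}3t^3+\eps^2\Big(\frac{a_3^2}{18}t^6-\frac{a_4}{12}t^4\Big)\Big)+\OO(\eps^3e^{-c|t|}).
\end{equation}
If $|\eps t|\le\delta$, Taylor's formula and \eqref{reg} give
\[
R:=t^2-U(t)=\frac{\eps a_3}3t^3-\frac{\eps^2a_4}{12}t^4+\OO(\eps^3|t|^5)=\OO(\eps|t|^3).
\]
Then \eqref{pt} follows from $e^{-t^2}|e^R-1-R-\frac12R^2|\le|R|^3\max(e^{-t^2},e^{-U(t)})$, powers of $t$ being absorbed by decreasing $c$. If $|\eps t|>\delta$, the left-hand side and the main term of \eqref{pt} are each $\OO(e^{-c|t|})$. Multiplying this bound by $|\eps t/\delta|^3>1$ and decreasing $c$ proves the claim.

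\emph{Step 2: integration.} We have $\int_{\xi_-}^\infty(1+|t|^3)e^{-2\xi_+t-c|t|}\,dt=\OO(M(\xi))$. So by Step~1 the integral in \eqref{sub} is $M(\xi)(1+\OO(\eps))$, and $|t|^3$ has bounded mean with respect to its normalised integrand. Since $L'$ is the mean and $L'''$ the third central moment of $s=\sigma-\eps t$, the two assertions on derivatives follow.

Inserting \eqref{pt} in \eqref{sub} and taking the logarithm, we get
\[
L=\nu\sigma-NW(\sigma)+\log\frac{\eps M(\xi)}2+\frac{\eps a_3}3m_3
+\eps^2\Big(\frac{a_3^2}{18}(m_6-m_3^2)-\frac{a_4}{12}m_4\Big)+\OO(\eps^3),
\]
with the moments evaluated at $\xi$. Note that $a_3=\phi'(\sigma)$ and $a_4=\phi''(\sigma)+\phi'(\sigma)^2$. Up to $\OO((1+|\xi|)^{-2})$, the coefficient of $\eps^2$ is therefore $0$ for $\xi>0$, and $\frac5{48}a_3^2-\frac1{16}a_4=\frac1{24}\phi'^2-\frac1{16}\phi''$ for $\xi\le0$. Also, $\frac12\eps M(\xi)e^{-\Psi(\xi)}$ equals $1/(2(\nu-\nu_0))$ for $\xi>0$, and $\sqrt{\pi/(2NW''(\sigma))}$ for $\xi\le0$. Thus
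\begin{equation}\label{xi}
L=\Lambda+\Psi(\xi)+\frac{\eps a_3}3m_3(\xi)+\OO\Big(\eps^3+\frac{\eps^2}{(1+|\xi|)^2}\Big).
\end{equation}

\emph{Step 3: replacing $\xi$ by $x$.} If $\sigma=0$, then \eqref{xi} is \eqref{main}. If $\sigma\le-1$, then $|\xi|\ge1/\eps$ and $|x|\ge c\sqrt N\ge c'/\eps$. By \eqref{decay}, all terms other than $\Lambda$ on the right of \eqref{main} and \eqref{xi} are then $\OO(\eps^3)$.

Finally let $-1<\sigma<0$. Then $\eps\asymp N^{-1/2}$, and
\[
\frac x\xi=\frac{(W'(\sigma)-W'(0))/\sigma}{\sqrt{W''(\sigma)W''(0)}} .
\]
The numerator and denominator are both $\asymp1$, and both equal $W''(0)+\frac12W'''(0)\sigma+\OO(\sigma^2)$. Hence $\xi\asymp x$, $\sigma=\OO(|x|N^{-1/2})$ and
\[
\xi-x=\OO(\sigma^2|x|)=\OO(|x|^3/N),\qquad \eps a_3-h\kappa=\OO(|\sigma|N^{-1/2})=\OO(|x|/N).
\]
By \eqref{decay} and the mean value theorem, the explicit terms of \eqref{xi} and \eqref{main} differ by $\OO(N^{-1}e^{-cx^2})$. This completes the proof.
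\end{proof}

\section{Proof for the In/Out annulus}
For real $v\le w$ let
\[
T(v,w)=\int_v^wL(\nu)\,d\nu+\Big[\frac12L+\frac1{12}L'\Big]_v^w .
\]
This is additive over adjacent intervals. The Euler--Maclaurin formula \eqref{EM}, the bound on $L'''$ and \eqref{theta} therefore give
\begin{equation}\label{split}
\sum_{j=n}^{N-1}\log u_j=T(n,\nu_0)+T(\nu_0,N)+\OO(\theta),
\end{equation}
whether or not $\nu_0$ is an integer. Since $d\nu=dx/h$, the remainder in \eqref{main} has integral $\OO(\theta)$ over $[n,N]$. It is also $\OO(\theta)$ at each point. So both terms of \eqref{split} can be read off from Proposition~\ref{P1}. The next two propositions include the disk.

\begin{proposition}\label{Pout}
For $0\le\eta\le1$ we have $T(\nu_0,N)=\mathcal W^\rout+\OO(\theta)$.
\end{proposition}
\begin{proof}
For $\eta=0$ both $T(\nu_0,N)$ and $\mathcal W^\rout$ vanish. Otherwise $x$ runs from $0$ to $X=hN\eta\asymp\sqrt N$. As $x\to\infty$ we have $\Psi(x)=-1/(2x^2)+\OO(x^{-4})$ and $m_3(x)=\OO(x^{-3})$. Hence, by \eqref{bg},
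\[
\int_{\nu_0}^NL\,d\nu=-N^2\eta q(1)-N\eta\big(\log(2N\eta)-1\big)-\frac{\sqrt2\,\gamma^\rout}h+\frac1{2hX}+\kappa\beta^\rout+\OO(\theta).
\]
Here $\sqrt2/h=\sqrt{N\Delta Q(1)}$ and $1/(2hX)=\Delta Q(1)/(4\eta)$. At the two endpoints $L'=\OO(\theta)$, while up to $\OO(\theta)$
\[
L(N)=-Nq(1)-\log(2N\eta),\qquad L(\nu_0)=-Nq(1)+\frac12\log\frac{2\pi}{N\Delta Q(1)}-\log2 .
\]
The endpoints thus contribute $-\frac14\log N-\frac12\log\eta+\frac14\log\frac{\Delta Q(1)}{2\pi}+\OO(\theta)$. It remains to use \eqref{ab} in the form $\kappa\beta^\rout=\beta^\rout D(1)-\alpha^\rout+\frac12\log\pi$.
\end{proof}

\begin{proposition}\label{Pin}
Let $0\le\eta<1$, and put $s_*=\sigma(n)$ and $r_*=e^{s_*/2}$. Then
\[
T(n,\nu_0)=-N^2I(r_*)-\frac N2E(r_*)+\frac{\nu_0-n}2\log\frac\pi{2N}+F(r_*)+\mathcal W^\rin+\OO(\theta).
\]
\end{proposition}
\begin{proof}
Now $x$ runs from a value below $-c\sqrt N$ up to $0$. By \eqref{decay} and \eqref{bg}, the terms $\Psi+\frac13h\kappa m_3$ of \eqref{main} contribute
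\[
-\sqrt2\,\gamma^\rin/h+\kappa\beta^\rin+\tfrac12\Phi(0)+\OO(\theta).
\]
By \eqref{ab} this is $\mathcal W^\rin+\OO(\theta)$.

For $\Lambda$ substitute $\nu=NW'(s)$. Its contribution, together with that of $L'=\sigma+\OO(\theta)$, is up to $\OO(\theta)$
\begin{multline}\label{bulk}
\int_{s_*}^0\Big(N^2(sW'-W)W''+\frac N2W''\Big(\log\frac\pi{2N}-\phi\Big)+\frac{\phi'^2}{12}-\frac{\phi''}8\Big)ds\\
+\Big[\frac N2(sW'-W)-\frac\phi4+\frac s{12}\Big]_{s_*}^0 .
\end{multline}
Write $\phi=s+\rho$, so that $\rho=\log(\frac14\Delta Q)$ and $\rho'=\frac12rD(r)$. Since $(sW'-W)'=sW''$, the integral of $-\frac N2sW''$ cancels the first boundary term. Hence \eqref{bulk} equals
\[
-N^2\!\int_{s_*}^0(W-sW')W''ds-\frac N2\int_{s_*}^0\rho W''ds+\frac{\nu_0-n}2\log\frac\pi{2N}
+\Big\{\frac1{12}\int_{s_*}^0\rho'^2ds-\Big[\frac{s+\rho}{12}+\frac{\rho'}8\Big]_{s_*}^0\Big\}.
\]
Return to the variable $r$, with $ds=2\,dr/r$ and $W''ds=\frac12r\Delta Q\,dr$. The first two integrals are $I(r_*)$ and $E(r_*)$, and the expression in braces is $F(r_*)$.
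\end{proof}

\begin{proof}[Proof of Theorem~\ref{TA}]
Here $n=0$, $r_*=r_0$ and $\theta=N^{-1/2}$. Substitute Propositions~\ref{Pout} and~\ref{Pin} in \eqref{split}.
\end{proof}

\section{Proof for the In/Out disk}
\begin{proof}[Proof of Theorem~\ref{TD}]
Fix $n$ and let $N\to\infty$; the terms $\oo(1)$ below may depend on $n$. Put $b=\frac14\Delta Q(0)$. Then $q(r)-q(0)=br^2+\OO(r^3)$, and $q(r)-q(0)\ge cr^2$ on $[0,1]$. The substitution $v=Nbr^2$ and dominated convergence give $u_j\sim\frac12j!\,(Nb)^{-j-1}e^{-Nq(0)}$ for fixed $j$. With $G(n+1)=\prod_{j<n}j!$ it follows that
\begin{equation}\label{low}
\sum_{j=0}^{n-1}\log u_j=-nNq(0)-\frac{n(n+1)}2\log(Nb)-n\log2+\log G(n+1)+\oo(1).
\end{equation}

The remaining terms are given by \eqref{split} and Propositions~\ref{Pout} and~\ref{Pin}, so we need only pass from $r_*$ to $0$. Each of $W-q(0)$, $W'$, $W''$ equals $be^s(1+\OO(e^{s/2}))$. Hence, uniformly for $0<\nu\le n$, the solution of $NW'(\sigma)=\nu$ satisfies
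\[
\sigma=\log\frac\nu{Nb}+\oo(1),\qquad NW(\sigma)=Nq(0)+\nu+\oo(1),\qquad \rho(\sigma)=\log b+\oo(1).
\]
Therefore
\begin{align*}
N^2\big(I(0)-I(r_*)\big)&=\int_0^n\big(NW(\sigma)-\nu\sigma\big)\,d\nu=nNq(0)+\frac34n^2-\frac{n^2}2\log\frac n{Nb}+\oo(1),\\
N\big(E(0)-E(r_*)\big)&=\int_0^n\rho(\sigma)\,d\nu=n\log b+\oo(1),\\
F(r_*)-F_{\mathbb D}&=\frac1{12}\log W''(s_*)+\oo(1)=\frac1{12}\log\frac nN+\oo(1).
\end{align*}
On adding \eqref{low} and \eqref{split}, the terms in $b$ and $nNq(0)$ cancel, leaving
\begin{multline*}
\log\frac{Z_N^{\rm h}}{(2\pi)^N}-\Big(\mathcal B+F_{\mathbb D}-\frac1{12}\log N+\mathcal W^\rin+\mathcal W^\rout\Big)\\
=\log G(n+1)-\Big(\frac{n^2}2\log n-\frac34n^2+\frac n2\log(2\pi)-\frac1{12}\log n\Big)+\OO(n^{-1/2})+\oo(1).
\end{multline*}
The left-hand side does not depend on $n$, and the constant in $\OO(n^{-1/2})$ depends only on $q$. Let $N\to\infty$ and then $n\to\infty$. By \eqref{G}, the left-hand side tends to $\zeta'(-1)$.
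\end{proof}

\section{Proof for the Out annulus}
\begin{proof}[Proof of Theorem~\ref{TO}]
For $\eta=1$ we have $n=\nu_0=0$, and the claim is \eqref{split} combined with Proposition~\ref{Pout}.

For $\eta>1$ the peak of the integrand stays at the wall and we can sum directly. Put $y=\nu+N(\eta-1)$, so that $y\asymp N$. By convexity, $V(t)=W(-t)-W(0)+tW'(0)$ is nonnegative. Consequently
\[
e^{-NV(t)}=1-\tfrac18N\Delta Q(1)t^2+\OO(Nt^3+N^2t^4)\qquad(t\ge0);
\]
this is Taylor's formula for $t\le1$, and is trivial for $t>1$. Since $e^{L(\nu)}=\frac12e^{-Nq(1)}\int_0^\infty e^{-yt-NV(t)}dt$, we obtain
\[
L(\nu)=-Nq(1)-\log(2y)-\frac{N\Delta Q(1)}{4y^2}+\OO(N^{-2}).
\]
Now sum over $\nu=1,\dots,N$. We have $\sum N/y^2=1/(\eta(\eta-1))+\OO(N^{-1})$, and
\[
\sum\log y=\log\Gamma(N\eta+1)-\log\Gamma(N(\eta-1)+1).
\]
Stirling's formula gives the stated expansion.
\end{proof}

\appendix
\section{Appendix}
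We record the classical formulas used above; see \cite[\S\S2.10, 5.11, 5.17, 7.12]{DLMF}. For integers $n<N$ and $f\in C^3[n,N]$, the Euler--Maclaurin formula reads
\begin{equation}\label{EM}
\sum_{\nu=n+1}^Nf(\nu)=\int_n^Nf\,d\nu+\Big[\frac12f+\frac1{12}f'\Big]_n^N+\frac16\int_n^NB_3(\nu-\lfloor\nu\rfloor)f'''(\nu)\,d\nu,
\end{equation}
where $B_3(t)=t^3-\frac32t^2+\frac12t$. As the argument tends to $+\infty$,
\begin{gather}
\sqrt\pi\,xe^{x^2}\erfc x=1-\frac1{2x^2}+\OO(x^{-4}),\notag\\
\log\Gamma(x+1)=x\log x-x+\frac12\log(2\pi x)+\OO(x^{-1}),\notag\\
\log G(n+1)=\frac{n^2}2\log n-\frac34n^2+\frac n2\log(2\pi)-\frac1{12}\log n+\zeta'(-1)+\oo(1).\label{G}
\end{gather}

\end{document}
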